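\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\KD}{\mathrm{KD}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rows}{\mathrm{rows}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cpc}{\mathrm{cap}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
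\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rectify}{\mathrm{rectify}}
\newcommand{\Koh}{\mathfrak{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Drop}{\mathsf{E}}

\newcommand{\dgm}[2]{\begin{tikzpicture}[scale=0.4]
  \draw (0.5,0.5) -- (0.5,3.5);
  \foreach \x/\y in {#1} {\draw (\x,\y) circle (0.45);}
  \foreach \x/\y in {#2} {\filldraw[fill=black!30] (\x,\y) circle (0.45);}
\end{tikzpicture}}

\begin{document}

\title[Descent sets and Kohnert diagrams]{A Gale--Ryser theorem for descent sets \\ and Kohnert diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10, 05B35, 20C30}

\keywords{Skew Schur functions, descent sets, Kohnert diagrams, Demazure characters, ribbons}

\begin{abstract}
  The Gale--Ryser theorem and the dominance order tell us which monomials occur in a skew Schur function. We determine which fundamental quasisymmetric functions occur, that is, which sets are descent sets of standard tableaux of a given skew shape. The answer is a short list of counting inequalities. It proves McNamara's conjecture that containment of fundamental supports is equivalent to dominance of row overlap partitions, as well as a conjecture of Gaetz, Hardt and Sridhar on Schur supports of ribbons. We also prove a nonsymmetric version that applies to key and Schubert polynomials. Our proof tests the rank of a generic matrix and locates a violated inequality by studying removable cells.
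\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:introduction}

Skew Schur functions are characters of symmetric groups and of general linear groups, and they encode products of Schubert classes on Grassmannians. A basic question about them is which terms occur when they are expanded in a given basis. For monomials the answer is the dominance order, and for a disjoint union of columns this is the Gale--Ryser theorem. For Schur functions the answer is Horn's recursive system of inequalities \cite{KT99}. Between these two lies Gessel's basis of fundamental quasisymmetric functions \cite{Ges84}. In this basis the support of a skew Schur function is the collection of descent sets of the standard tableaux of its shape.

Reiner, Shaw and van Willigenburg \cite{RSvW07} found that equal skew Schur functions have equal \emph{row overlap partitions}. McNamara showed that containment of Schur supports forces dominance relations between these partitions \cite{McN08}, and later that containment of fundamental supports already does \cite{McN14}. In the latter paper he conjectured the converse, so that the overlaps would determine the fundamental support completely. He checked this by computer for small shapes and proved it for several families, among them the shapes whose fundamental expansion is multiplicity-free.

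We prove McNamara's conjecture in Theorem~\ref{thm:mcnamara}. It follows from Theorem~\ref{thm:main}, which describes the support outright. A set $S$ is the descent set of a standard tableau of shape $A$ if and only if, for all $k$ and $l$, any $k$ rows and $l$ columns of the ribbon of $S$ contain at most $\cpc_A(k,l)$ cells. Here $\cpc_A(k,l)$ is the size of $A$ minus its number of $(k+1)\times(l+1)$ rectangles. To our knowledge this criterion is new even for straight shapes. It holds for every \emph{southwest diagram}, and so also describes the ascent sets of the reduced words of any permutation. Theorem~\ref{thm:kohnert} is a nonsymmetric refinement for Kohnert diagrams, which generate key polynomials and Schubert polynomials.

Our approach resembles the proof by Assaf and Quijada \cite{AQ19} of a Pieri rule for Demazure characters. They work with diagrams of cells in place of tableaux. Through Hall's theorem, they identify the counting inequalities that characterize Kohnert diagrams with the existence of a \emph{matching}, which is built greedily from \emph{threads}. They then study a diagram that is one cell away from being matchable. Its \emph{removable cells} single out an inequality that fails by exactly one, and \emph{rectification} repairs the failure. In our argument, the role of Hall's theorem is played by the nonvanishing of a signed sum of matchings. In Section~\ref{sec:matchings}, threads compute the right hand sides of our inequalities, and removable cells again produce an inequality that fails by exactly one. Together with classical facts on Specht modules, this is all that McNamara's conjecture requires. In Section~\ref{sec:modules}, rectification and the theory of Demazure modules carry the result over to Kohnert diagrams.

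The closest earlier result to Theorem~\ref{thm:kohnert} is the description by Fink, M\'esz\'aros and St.~Dizier \cite{FMS18} of the monomials that occur in key and Schubert polynomials. It is the case of our theorem in which no descents are prescribed. Our linear algebra also has antecedents. Testing positivity of a multiplicity by a generic determinant, and extracting an obstruction by a tangent space argument, is the method of Schofield \cite{Sch92} and Belkale \cite{Bel06}. Differentiating a generic linear relation is a standard device in rigidity theory \cite{Con05}, and the spaces in Lemma~\ref{lem:capacity} are flagged versions of the stress spaces of Kalai, Nevo and Novik \cite{KNN16}. The new point is that for a ribbon the obstruction can be found by passing once along its cells, so that no recursion is needed.

As a further application, in Section~\ref{sec:ribbons} we describe the Schur support of every ribbon and prove a conjecture of Gaetz, Hardt and Sridhar \cite{GHS19} on ribbons whose support does not depend on the order of their rows.

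%
\section{Diagram combinatorics}
%
\label{sec:combinatorics}

In Section~\ref{sec:descents}, we recall fundamental supports and state McNamara's conjecture. In Section~\ref{sec:kohnert}, we introduce \emph{links}, which play the role of descents for Kohnert diagrams. In Section~\ref{sec:rectification}, we show that rectification preserves them.

\subsection{Descent sets}
\label{sec:descents}

Skew shapes are drawn in English notation, and we write $[n]=\{1,\ldots,n\}$. The \emph{descent set} of a standard tableau consists of those $t$ for which $t+1$ lies in a lower row than $t$. For $S\subseteq[n-1]$, the \emph{fundamental quasisymmetric function} $F_S$ is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\leq\cdots\leq i_n$ with $i_t<i_{t+1}$ for all $t\in S$. We write $\supp(f)$ for the collection of $S$ such that $F_S$ occurs in $f$. A skew Schur function $s_A$ is the sum of $F_S$ over the descent sets of the standard tableaux of shape $A$, so $\supp(s_A)$ is the collection of these descent sets.

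The \emph{ribbon of $S$} is the skew shape with cells $1,\ldots,n$ in which $t+1$ is immediately above $t$ if $t\in S$ and immediately right of $t$ otherwise. Let $r_S$ be its skew Schur function. We use two standard facts \cite{Ges84,Sta99}. For $f$ symmetric of degree $n$,
\begin{equation}
  \text{the coefficient of $F_S$ in $f$ is } \langle f,r_S\rangle .
  \label{e:gessel}
\end{equation}
Also, a product of two ribbon Schur functions is the sum of the two ribbon Schur functions obtained by joining the ribbons end to end, horizontally or vertically.

\begin{definition}[\cite{RSvW07}]
  For each set of $k$ consecutive rows of a skew shape $A$, count the columns in which all $k$ rows have a cell. The \emph{row overlap partition} $\rows_k(A)$ lists these numbers in weakly decreasing order.
\end{definition}

For partitions of possibly different sizes, write $\lambda\preceq\mu$ if $\lambda_1+\cdots+\lambda_j\leq\mu_1+\cdots+\mu_j$ for all $j$.

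\begin{conjecture}[\cite{McN14}]
  For skew shapes $A$ and $A'$ of the same size, we have $\supp(s_A)\supseteq\supp(s_{A'})$ if and only if $\rows_k(A)\preceq\rows_k(A')$ for all $k\geq1$.
  \label{conj:mcnamara}
\end{conjecture}

The ``only if'' direction is the main theorem of \cite{McN14}.

\subsection{Kohnert diagrams}
\label{sec:kohnert}

A \emph{diagram} is a finite set of cells $(c,r)$ with $c,r\geq1$, where $c$ is the column and $r$ is the row, counted from the bottom. Its \emph{weight} $\wt(D)$ lists the numbers of cells in its rows.

\begin{definition}[\cite{AS22}]
  A diagram $D$ is \emph{southwest} if, for $c<c'$ and $r<r'$, it contains $(c,r)$ whenever it contains both $(c,r')$ and $(c',r)$.
\end{definition}

Three families of southwest diagrams concern us. The first consists of the skew shapes. The second consists of the \emph{key diagrams} $\{(c,r)\mid c\leq a_r\}$ of weak compositions $\ba$. The third consists of the \emph{Rothe diagrams} $\{(w_j,i)\mid i<j,\ w_i>w_j\}$ of permutations $w$.

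Number the cells of a diagram $D$ by $[n]$, and let $\Row(D)$ and $\Col(D)$ be the subgroups of $\mathcal{S}_n$ preserving each row and each column, respectively. Put
\[ R_D=\sum_{\sigma\in\Row(D)}\sigma, \qquad C_D=\sum_{\sigma\in\Col(D)}\sgn(\sigma)\,\sigma . \]
The \emph{Specht module} of $D$ is $\C[\mathcal{S}_n]C_DR_D$, and we denote its Frobenius characteristic by $s_D$. This is Schur positive and is unchanged when $D$ is translated. For a skew shape it is the skew Schur function \cite{JP79}, and for a Rothe diagram it is the Stanley symmetric function \cite{Kra95,RS95}.

In a \emph{Kohnert move} \cite{Koh91}, the last cell of some row falls to the highest vacant position beneath it. Let $\KD(D)$ be the set of diagrams reachable from $D$ by zero or more such moves. The \emph{Kohnert polynomial} \cite{AS22} is
\[ \Koh_D=\sum_{T\in\KD(D)}x^{\wt(T)} . \]
For the key diagram of $\ba$ we write $\KD(\ba)$, and the Kohnert polynomial is the key polynomial $\kappa_{\ba}$. For a Rothe diagram it is the Schubert polynomial (see \cite{AABE23}).

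\begin{definition}
  A diagram is \emph{linked at $r$} if some cell of row $r$ lies weakly left of some cell of row $r+1$. A \emph{pattern} $(\bb,J)$ consists of a weak composition $\bb$ and a set $J$ of indices $r$ for which $b_r$ and $b_{r+1}$ are both positive. A diagram \emph{realizes} $(\bb,J)$ if it has weight $\bb$ and is linked at every $r\in J$.
  \label{def:link}
\end{definition}

To see why links generalize descents, take a semistandard tableau with entries at most $N$, and record an entry $i$ in column $c$ as the cell $(c,N+1-i)$. This diagram is linked at $N-i$ precisely when, after standardization, the last $i$ is a descent.

\begin{example}
  The set $\KD(0,3,2)$ has just one diagram of weight $(2,1,2)$, shown on the left of Fig.~\ref{fig:links}. It is linked at $2$ but not at $1$. Thus the pattern $((2,1,2),\{1\})$ is not realized in $\KD(0,3,2)$. The diagram on the right shows that it is realized in $\KD(0,2,3)$.
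  \label{ex:links}
\end{example}

\begin{figure}[ht]
  \centering
  \dgm{2/1,3/1,1/2,1/3,2/3}{} \hspace{5em} \dgm{1/1,2/1,3/2,1/3,2/3}{}
  \caption{\label{fig:links}Two diagrams of weight $(2,1,2)$. The left one is linked only at $2$, and the right one only at $1$.}
\end{figure}

\subsection{Rectification}
\label{sec:rectification}

Following \cite{AQ19}, for a diagram $T$ and $c>1$, set
\[ \mm_T(c,r)=\#\{(c-1,s)\in T\mid s\geq r\}-\#\{(c,s)\in T\mid s\geq r\} . \]
A diagram belongs to some $\KD(\ba)$ if and only if $\mm_T$ is everywhere nonnegative \cite{AS18}, and then it is called a \emph{generic Kohnert diagram}. Otherwise, take the leftmost column $c$ in which $\mm_T$ has a negative value, and the highest row $r$ at which $\mm_T(c,r)$ is minimal. Then $(c,r)$ is a cell of $T$ and $(c-1,r)$ is vacant, and a \emph{rectification move} slides this cell into the vacancy. Repeating these moves leads to a generic Kohnert diagram $\rectify(T)$ of the same weight \cite{AG21,Ass22,AQ19}.

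\begin{lemma}
  A diagram $T$ is linked at a given row if and only if $\rectify(T)$ is.
  \label{lem:rectify}
\end{lemma}

\begin{proof}
  Consider one move, from $(c,r)$ to $(c-1,r)$. It can only create a link at $r$ or destroy a link at $r-1$.

  If it creates a link at $r$, then the rightmost cell of row $r+1$ is in column $c-1$. Rows $r+1$ and $r$ then contribute $+1$ and $-1$ to $\mm_T(c,r)$, so $\mm_T(c,r+2)=\mm_T(c,r)$. This contradicts the choice of $r$ as the highest row attaining the minimum.

  If it destroys a link at $r-1$, then the leftmost cell of row $r-1$ is in column $c$. Hence $\mm_T(c,r-1)<\mm_T(c,r)$, contradicting minimality.
\end{proof}

\begin{theorem}[\cite{Ass22}]
  For $D$ southwest, $\KD(D)$ can be partitioned into classes, each of which is mapped bijectively by rectification onto a set $\KD(\ba)$. In particular, $\Koh_D$ is the sum of the corresponding key polynomials $\kappa_{\ba}$.
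  \label{thm:assaf}
\end{theorem}

Key polynomials are linearly independent, so Lemma~\ref{lem:rectify} gives the following.

\begin{corollary}
  For $D$ southwest, a pattern is realized in $\KD(D)$ if and only if it is realized in $\KD(\ba)$ for some $\ba$ such that $\kappa_{\ba}$ occurs in $\Koh_D$.
  \label{cor:reduce}
\end{corollary}

%
\section{Diagram inequalities}
%
\label{sec:inequalities}

We now state our two criteria. Each compares the number of cells of a ribbon that can be covered by some rows and columns with the number of cells that the same rows and columns can reach in the given diagram. In Section~\ref{sec:main}, we treat descent sets. In Section~\ref{sec:threads}, we treat Kohnert diagrams, where the heights of the rows matter as well.

\subsection{Main result}
\label{sec:main}

For a cell $x$ of a diagram $D$, let $\leg(x)$ be the number of cells of $D$ below $x$ in its column, and let $\arm(x)$ be the number of cells of $D$ left of $x$ in its row.

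\begin{definition}
  For $k,l\geq0$, the \emph{capacity} of a southwest diagram $D$ is
  \[ \cpc_D(k,l)=\#\{x\in D\mid \leg(x)<k \text{ or } \arm(x)<l\} . \]
  For $S\subseteq[n-1]$, let $\cov_S(k,l)$ be the largest number of cells in a union of at most $k$ rows and at most $l$ columns of the ribbon of $S$.
\end{definition}

In a skew shape, the cells not counted by the capacity are the northeast corners of the rectangles with $k+1$ rows and $l+1$ columns. For a partition $\lambda$, it follows that $\cpc_\lambda(k,l)$ is the number of cells lying in the first $k$ rows or the first $l$ columns.

Our main result, proved in Section~\ref{sec:matchings}, is the following.

\begin{theorem}
  Let $D$ be a southwest diagram with $n$ cells and let $S\subseteq[n-1]$. Then $S\in\supp(s_D)$ if and only if
  \begin{equation}
    \cov_S(k,l)\leq\cpc_D(k,l)\qquad\text{for all } k,l\geq0 .
    \label{e:main}
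  \end{equation}
  Moreover, for each $k$ and $l$, equality holds for some $S\in\supp(s_D)$.
  \label{thm:main}
\end{theorem}

The inequalities with $l=0$ or $k=0$ are the familiar dominance conditions on rows and on columns. These alone do not suffice.

\begin{example}
  Take $\lambda=(3,3)$ and $S=\{3,5\}$. The ribbon has rows $123$, $45$, $6$ and columns $1$, $2$, $34$, $56$, and Eq.~\eqref{e:main} holds whenever $k=0$ or $l=0$. However,  the row $123$ and the column $56$ cover five cells, while $\cpc_\lambda(1,1)=4$. Indeed, the descent sets for this shape are $\{3\}$, $\{2,4\}$, $\{2,5\}$, $\{1,4\}$ and $\{1,3,5\}$.
\end{example}

\subsection{Threads and covers}
\label{sec:threads}

To a pattern $(\bb,J)$ we attach a diagram $E=E(\bb,J)$ with $b_r$ consecutive cells in row $r$. The lowest nonempty row starts in column $1$. Each later nonempty row $r$ starts in the column where the previous nonempty row ends if $r-1\in J$, and one column further right otherwise. Thus $E$ is a disjoint union of ribbons, and it has the following property.
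\begin{equation}
  \text{A cell of $E$ that is not last in its row has no cell of $E$ above it.}
  \label{e:ribbon}
\end{equation}

\begin{definition}
  A \emph{cover} of $E$ is a pair $(I,Y)$, where $I$ is a set of nonempty rows of $E$ and $Y$ is a set of cells of $E$ in distinct columns. A cell of $E$ is \emph{covered} if its row is in $I$ or if it lies weakly above a cell of $Y$ in the same column. We denote the number of covered cells by $\cov_E(I,Y)$.
\end{definition}

\begin{definition}
  Let $D$ be southwest and let $(I,Y)$ be a cover of $E$. Scan each column of $D$ from bottom to top, and call a cell in row $r$ \emph{threaded} if the number of threaded cells below it is less than $\#\{i\in I\mid i\leq r\}$. Let $l_r$ be the number of cells of $Y$ weakly below row $r$. Then $\cpc_D(I,Y)$ is the number of cells $x\in D$ that are threaded or satisfy $\arm(x)<l_{\row(x)}$.
  \label{def:capacity}
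\end{definition}

In other words, each $i\in I$ claims, in every column, the lowest unclaimed cell weakly above row $i$, if there is one. This is the rule by which threads are formed in \cite{AS18,AQ19}. The following is proved in Section~\ref{sec:modules}.

\begin{theorem}
  Let $D$ be a southwest diagram, let $(\bb,J)$ be a pattern with $|\bb|=\#D$, and put $E=E(\bb,J)$. Then $(\bb,J)$ is realized in $\KD(D)$ if and only if
  \begin{equation}
    \cov_E(I,Y)\leq\cpc_D(I,Y)\qquad\text{for every cover $(I,Y)$ of $E$.}
    \label{e:kohnert}
  \end{equation}
  \label{thm:kohnert}
\end{theorem}

\begin{example}
  For the pattern of Ex.~\ref{ex:links}, take $I=\{3\}$ and $Y=\{(2,1)\}$. As shown in Fig.~\ref{fig:cover}, four cells of $E$ are covered, whereas the key diagram of $(0,3,2)$ has capacity $3$. This explains why the pattern is not realized. For the same cover, the key diagram of $(0,2,3)$ has capacity $4$.
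\end{example}

\begin{figure}[ht]
  \centering
  \dgm{1/1}{2/1,2/2,3/3,4/3} \hspace{4em}
  \dgm{2/2,3/2}{1/2,1/3,2/3} \hspace{4em}
  \dgm{2/2}{1/2,1/3,2/3,3/3}
  \caption{\label{fig:cover}The covered cells of $E((2,1,2),\{1\})$ (left), and the cells counted by the capacities of the key diagrams of $(0,3,2)$ (middle) and $(0,2,3)$ (right).}
\end{figure}

%
\section{Diagram matchings}
%
\label{sec:matchings}

Both theorems are proved by passing through the rank of one matrix. In Section~\ref{sec:matrix}, we define this matrix and interpret capacities as dimensions. In Section~\ref{sec:removable}, we use removable cells to show that the matrix has independent rows exactly when Eq.~\eqref{e:kohnert} holds. In Section~\ref{sec:specht}, we deduce Theorem~\ref{thm:main}.

Throughout, $D$ is southwest and $E=E(\bb,J)$. We do not assume $\#E=\#D$ until Section~\ref{sec:specht}. We fix an integer $N$ that bounds all row and column indices of $D$ and $E$.

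\subsection{Matching matrices}
\label{sec:matrix}

Take independent indeterminates $u_{i,r}$ for $1\leq i\leq r\leq N$ and $v_{j,c}$ for $j,c\in[N]$, and let $K$ be the field they generate over $\mathbb{Q}$. Set $u_{i,r}=0$ for $r<i$. We regard $u_i=(u_{i,r})_r$ and $v_j=(v_{j,c})_c$ as vectors in $K^N$. For $p,q\in K^N$, write
\[ p\otimes q=(p_rq_c)_{(c,r)\in D}\in K^D . \]
Let $P_i\subseteq K^N$ be the span of the standard basis vectors $e_i,\ldots,e_N$, so that $u_i\in P_i$.

\begin{definition}
  For a cell $x=(j,i)$ of $E$, put $m_x=u_i\otimes v_j$. The \emph{matching matrix} of $E$ and $D$ is the matrix with rows $m_x$ for $x\in E$. A subset $X\subseteq E$ is \emph{matchable} if the vectors $m_x$ for $x\in X$ are linearly independent over $K$.
\end{definition}

When $\#E=\#D$, the determinant of this matrix is a signed sum of monomials, one for each bijection that matches every cell of $E$ to a cell of $D$ in a weakly higher or equal row. To a cover $(I,Y)$ we attach the subspace
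\begin{equation}
  W(I,Y)=\sum_{i\in I}u_i\otimes K^N+\sum_{(j,i)\in Y}P_i\otimes v_j\ \subseteq\ K^D .
  \label{e:W}
\end{equation}
Notice that $m_x\in W(I,Y)$ for every covered cell $x$.

\begin{lemma}
  We have $\dim W(I,Y)=\cpc_D(I,Y)$.
  \label{lem:capacity}
\end{lemma}

\begin{proof}
  The orthogonal complement $W^\perp$ of $W(I,Y)$ for the standard bilinear form consists of the arrays $t$ supported on $D$ such that
  \begin{enumerate}
  \item each column of $t$ is orthogonal to $u_i$ for all $i\in I$, and
  \item row $r$ of $t$ is orthogonal to the $l_r$ vectors $v_j$ with $(j,i)\in Y$ and $i\leq r$.
  \end{enumerate}
  Call the rightmost nonzero entry in the highest nonzero row of $t$ its \emph{leading cell}. The dimension of $W^\perp$ is the number of cells that occur as leading cells. So it suffices to show that $x=(c,r)\in D$ is a leading cell if and only if it is not threaded and $\arm(x)\geq l_r$. We use two observations.

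  First, let $r_1<r_2<\cdots$ be the rows of the cells in column $c$ of $D$. Let $\rho_s$ be the rank of the matrix $(u_{i,r_h})$ with $i\in I$ and $h\leq s$, and set $\rho_0=0$. The nonzero entries of this matrix are independent indeterminates. Hence $\rho_s$ is the largest size of a matching of $r_1,\ldots,r_s$ with weakly smaller elements of $I$, and so
  \[ \rho_s=\min\big(\rho_{s-1}+1,\ \#\{i\in I\mid i\leq r_s\}\big) . \]
  Thus $\rho_s>\rho_{s-1}$ exactly when $(c,r_s)$ is threaded. Consequently, $x$ is not threaded if and only if there is a vector $p$ with $p_r\neq0$ that is supported on $\{r_h\mid r_h\leq r\}$ and is orthogonal to all $u_i$ with $i\in I$.

  Second, every minor of $(v_{j,c})$ is nonzero. Therefore a nonzero vector orthogonal to $l$ of the $v_j$ has at least $l+1$ nonzero entries. Moreover, every set of $l+1$ positions is the support of such a vector.

  If $x$ is the leading cell of some $t\in W^\perp$, these observations applied to column $c$ and row $r$ of $t$ show that $x$ is not threaded and $\arm(x)\geq l_r$. Conversely, assume these two conditions, and take $p$ as above. Choose $l_r$ cells of $D$ left of $x$ in its row. Take $q$ orthogonal to the $l_r$ vectors in (2), with support consisting of $c$ and the columns of the chosen cells. Since $D$ is southwest, the $N\times N$ array $(p_{r'}q_{c'})$ is supported on $D$. It satisfies (1) by the choice of $p$. It satisfies (2) because its nonzero rows are multiples of $q$ lying weakly below row $r$. Its leading cell is $x$.
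\end{proof}

\subsection{Removable cells}
\label{sec:removable}

Suppose $X\subseteq E$ is not matchable. In analogy with \cite{AQ19}, call $x\in X$ \emph{removable} if $X\setminus\{x\}$ is matchable. All cells of a minimal non-matchable subset are removable. The next lemma is the heart of the paper.

\begin{lemma}
  Suppose $X\subseteq E$ is not matchable and every cell of $X$ is removable. Then there is a cover $(I,Y)$ of $E$ that covers every cell of $X$ and has $\cpc_D(I,Y)=\#X-1$.
  \label{lem:removable}
\end{lemma}

\begin{proof}
  Let $L$ be the span of the $m_x$ for $x\in X$. By hypothesis $\dim L=\#X-1$, and there is a relation
  \[ \sum_{x\in X}\omega_x\,m_x=0 \]
  with every $\omega_x\in K$ nonzero. Apply the derivation $\partial/\partial u_{i,r}$ of $K$, for $r\geq i$, to each coordinate of this relation. The terms in which $\omega_x$ is differentiated lie in $L$. The remaining terms add up to $e_r\otimes\sum_j\omega_{(j,i)}v_j$, which therefore lies in $L$ as well. Arguing in the same way with $\partial/\partial v_{j,c}$, we obtain for every row $i$ and every column $j$
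  \begin{align}
    P_i\otimes\Big(\sum_{j'\,:\,(j',i)\in X}\omega_{(j',i)}\,v_{j'}\Big) &\subseteq L, \label{e:row}\\
    \Big(\sum_{i'\,:\,(j,i')\in X}\omega_{(j,i')}\,u_{i'}\Big)\otimes K^N &\subseteq L. \label{e:col}
  \end{align}

  Call a cell $(j,i)\in X$ \emph{row-full} if $u_i\otimes K^N\subseteq L$, and \emph{column-full} if $P_i\otimes v_j\subseteq L$. If a cell is row-full, so is every cell of $X$ in its row. If a cell is column-full, so is every cell of $X$ above it in its column, because $P_i$ shrinks as $i$ grows.

  We claim that every cell of $X$ is row-full or column-full. Order the cells by rows from bottom to top, and from left to right within each row. Suppose, for contradiction, that $x=(j,i)$ is the first cell of $X$ that is neither.

  Assume first that $x$ is the last cell of $X$ in row $i$. The other cells of $X$ in this row precede $x$. They are not row-full since $x$ is not, so they are column-full. Subtracting their terms in Eq.~\eqref{e:row} and dividing by $\omega_x$ shows that $x$ is column-full, a contradiction.

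  Otherwise, by Eq.~\eqref{e:ribbon}, the other cells of $X$ in column $j$ all lie below $x$, and so they precede it. They are not column-full since $x$ is not, so they are row-full. Subtracting their terms in Eq.~\eqref{e:col} and dividing by $\omega_x$ shows that $x$ is row-full, again a contradiction. This proves the claim.

  Let $I$ be the set of rows of the row-full cells. Let $Y$ consist of the lowest column-full cell of each column that has one. By construction $W(I,Y)\subseteq L$. By the claim every cell of $X$ is covered, and so $L\subseteq W(I,Y)$. Lemma~\ref{lem:capacity} now gives $\cpc_D(I,Y)=\dim L=\#X-1$.
\end{proof}

\begin{theorem}
  The diagram $E$ is matchable if and only if Eq.~\eqref{e:kohnert} holds.
  \label{thm:hall}
\end{theorem}

\begin{proof}
  If $E$ is matchable, then the covered cells give independent vectors in $W(I,Y)$, and Eq.~\eqref{e:kohnert} follows from Lemma~\ref{lem:capacity}. If it is not, apply Lemma~\ref{lem:removable} to a minimal non-matchable subset $X$. The resulting cover has $\cov_E(I,Y)\geq\#X>\cpc_D(I,Y)$.
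\end{proof}

\begin{remark}
  If $J=\varnothing$, then each cell of $E$ is alone in its column, so by Eq.~\eqref{e:col} every cell of $X$ is row-full. Hence only covers with $Y=\varnothing$ are needed. These give the inequalities of \cite{FMS18}.
\end{remark}

\subsection{Specht modules}
\label{sec:specht}

Say that $D$ \emph{lies above} $E$ if every cell of $D$ is in a row at least as high as the top row of $E$. In this case every entry of the matching matrix is a product of two indeterminates. Moreover, the threaded cells are the lowest $\#I$ cells of each column, and $l_r=\#Y$ for every nonempty row $r$ of $D$. Therefore
\begin{equation}
  \cpc_D(I,Y)=\cpc_D(\#I,\#Y) .
  \label{e:above}
\end{equation}

\begin{lemma}
  Suppose $D$ lies above $E$ and both have $n$ cells. Then $E$ is matchable if and only if $\langle s_D,s_E\rangle>0$.
  \label{lem:specht}
\end{lemma}

\begin{proof}
  Number the cells of both diagrams by $[n]$, so that a permutation $\pi\in\mathcal{S}_n$ is a bijection from $D$ to $E$. The determinant of the matching matrix is $\sum_\pi\sgn(\pi)u^\pi v^\pi$, where
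  \[ u^\pi=\prod_{y\in D}u_{\row(\pi y),\row(y)}, \qquad v^\pi=\prod_{y\in D}v_{\col(\pi y),\col(y)} . \]
  We have $u^\pi=u^\sigma$ exactly when $\pi\in\Row(E)\,\sigma\Row(D)$, and $v^\pi=v^\tau$ exactly when $\pi\in\Col(E)\,\tau\Col(D)$. So the coefficient of $u^\sigma v^\tau$ is the sum of $\sgn(\pi)$ over the intersection of these two double cosets. Up to a nonzero factor, this is the coefficient of the identity in $(R_E\sigma R_D)(C_D\tau^{-1}C_E)$. The latter equals the coefficient of the identity in $\sigma(R_DC_D)\tau^{-1}(C_ER_E)$. Letting $\sigma$ and $\tau$ vary, we see that the determinant vanishes if and only if
  \[ (R_DC_D)\,\C[\mathcal{S}_n]\,(C_ER_E)=0 . \]
  The group algebra is a product of matrix algebras, so this holds if and only if there is no irreducible representation on which both $R_DC_D$ and $C_ER_E$ are nonzero. An irreducible representation occurs in a left ideal $\C[\mathcal{S}_n]z$ exactly when $z$ is nonzero on it. Finally, $R_DC_D$ and $C_DR_D$ are adjoint in any unitary representation, so they vanish together. Thus the determinant vanishes if and only if the two Specht modules have no common constituent.
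\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Neither $s_D$ nor $\cpc_D(k,l)$ changes when $D$ is translated, so we may assume $D$ lies above every diagram $E$ used in this proof.

  Let $E$ be the ribbon of $S$. It has the form $E(\bb,J)$, where $\bb$ lists its row lengths from the bottom and $J$ contains every row but the top one. By Eq.~\eqref{e:gessel} and Lemma~\ref{lem:specht}, we have $S\in\supp(s_D)$ if and only if $E$ is matchable. By Theorem~\ref{thm:hall} and Eq.~\eqref{e:above}, this means $\cov_E(I,Y)\leq\cpc_D(\#I,\#Y)$ for all covers. It is enough to consider covers in which the cells of $Y$ are at the bottoms of their columns. Since $\cpc_D(k,l)$ is weakly increasing in $k$ and $l$, these inequalities are equivalent to Eq.~\eqref{e:main}.

  For the last assertion, fix $k$ and $l$. Apply Lemma~\ref{lem:capacity} to any ribbon with at least $k$ rows and $l$ columns. This provides vectors $p_1,\ldots,p_k$ and $q_1,\ldots,q_l$ over $K$ such that, for $i\leq k$ and $j\leq l$, the space
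  \[ W_{i,j}=\sum_{i'\leq i}p_{i'}\otimes K^N+\sum_{j'\leq j}K^N\otimes q_{j'} \]
  has dimension $\cpc_D(i,j)$. Put $\alpha_i=\dim(W_{i,0}/W_{i-1,0})$ and $\beta_j=\dim(W_{k,j}/W_{k,j-1})$. We build a basis of $K^D$ along the resulting chain of subspaces. Take $\alpha_i$ vectors of the form $p_i\otimes q$ for each $i$, then $\beta_j$ vectors of the form $p\otimes q_j$ for each $j$, and finally $n-\cpc_D(k,l)$ vectors of the form $p\otimes q$.

  Let $E'$ consist of rows of lengths $\alpha_i$, columns of lengths $\beta_j$, and $n-\cpc_D(k,l)$ single cells, where no two of these pieces share a row or a column. Arranged from southwest to northeast, they form the diagram of a pattern. Our basis is a specialization of the rows of its matching matrix, so $E'$ is matchable. By Lemma~\ref{lem:specht}, we have $\langle s_D,s_{E'}\rangle>0$. Now $s_{E'}$ is a sum of functions $r_S$, where the ribbons of the sets $S$ are obtained by joining the pieces end to end. Hence one such $S$ lies in $\supp(s_D)$. For this set,
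  \[ \cov_S(k,l)\geq\sum_i\alpha_i+\sum_j\beta_j=\cpc_D(k,l), \]
  and equality follows from Eq.~\eqref{e:main}.
\end{proof}

%
\section{Diagram modules}
%
\label{sec:modules}

By Theorem~\ref{thm:hall}, to prove Theorem~\ref{thm:kohnert} we must show that $E=E(\bb,J)$ is matchable if and only if $(\bb,J)$ is realized in $\KD(D)$. In Section~\ref{sec:straighten}, we restate matchability in terms of the flagged Schur module of $D$. In Section~\ref{sec:keys}, we treat Demazure modules. In Section~\ref{sec:southwest}, we combine these with rectification. Throughout, $D$ and $E$ both have $n$ cells.

\subsection{Straightening}
\label{sec:straighten}

Let $G=\mathrm{GL}_N(\C)$ and let $B$ be its subgroup of upper triangular matrices. Let $G$ act on $\V=\bigwedge^n(\C^N\otimes\C^N)$ through the first tensor factor. A diagram $T\subseteq[N]\times[N]$ with $n$ cells gives a basis vector
\[ e_T=\bigwedge_{(c,r)\in T}e_r\otimes e_c \]
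of weight $\wt(T)$, where the cells are taken row by row. The \emph{flagged Schur module} $M_D$ is the span of $Be_D$, and the \emph{Schur module} $\mathbb{S}_D$ is the span of $Ge_D$.

Let $\Drop_r$ be the matrix unit in the Lie algebra of $B$ that sends $e_{r+1}$ to $e_r$. It takes $e_T$ to a signed sum over the ways to drop one cell of row $r+1$ into a vacancy in row $r$. For $r\in J$, let $\bb^{(r)}$ be obtained from $\bb$ by replacing $(b_r,b_{r+1})$ with $(0,b_r+b_{r+1})$. For a $B$-module $M$, denote its weight spaces by subscripts, and set
\[ Z(M)=\sum_{r\in J}\Drop_r^{\,b_r}M_{\bb^{(r)}}\ \subseteq\ M_{\bb} . \]
Any map of $B$-modules $M\to M'$ sends $Z(M)$ into $Z(M')$, and it sends $Z(M)$ onto $Z(M')$ if it is surjective.

The proof of the next lemma is the ribbon case of the straightening law of Akin, Buchsbaum and Weyman \cite{ABW82}.

\begin{lemma}
  The diagram $E$ is matchable if and only if $(M_D)_{\bb}\not\subseteq Z(\V)$.
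  \label{lem:straighten}
\end{lemma}

\begin{proof}
  Regard $u=(u_{i,r})$ and $v=(v_{j,c})$ as matrices. For $z\in\V_{\bb}$, let $\ell(z)\in\C[v]$ be the coefficient of $e_E$ in $(1\otimes v)z$. Up to sign, the determinant of the matching matrix is the coefficient of $e_E$ in $(u\otimes v)e_D$. This is the value of $\ell$ on the component of $ue_D$ of weight $\bb$. As $u$ runs over $B$, these components span $(M_D)_{\bb}$. So it suffices to show $\ker\ell=Z(\V)$.

  Let $r\in J$. The operator $1\otimes v$ commutes with $\Drop_r$. Applying $\Drop_r^{\,b_r}$ to a diagram of weight $\bb^{(r)}$ produces only diagrams whose rows $r$ and $r+1$ share no column, and $E$ is not one of these. Hence $Z(\V)\subseteq\ker\ell$.

  Next, suppose $T$ has weight $\bb$ and is not linked at some $r\in J$. Then row $r$ lies strictly right of row $r+1$, and we may raise all of its cells into row $r+1$ to get a diagram $T'$. The vector $\Drop_r^{\,b_r}e_{T'}\in Z(\V)$ is $b_r!$ times a signed sum over the ways to drop $b_r$ cells. Dropping the rightmost cells gives $T$, and every other term has a strictly larger value of $\sum\col(x)\row(x)$. By induction, $\V_{\bb}/Z(\V)$ is spanned by the $e_T$ for which $T$ realizes $(\bb,J)$.

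  It remains to show that the polynomials $\ell(e_T)$ for these $T$ are linearly independent. We have
  \[ \ell(e_T)=\prod_i\det\big(v_{j,c}\big)_{(j,i)\in E,\ (c,i)\in T} . \]
  Fill row $i$ of $E$ with the column indices of the cells in row $i$ of $T$, in decreasing order from left to right. The links of $T$ say precisely that the entries weakly increase up each column of $E$. Choose a monomial order in which the leading term of every minor is its antidiagonal term. The leading monomial of $\ell(e_T)$ then records the multiset of entries in each column of $E$. This determines the filling and hence $T$. So the leading monomials are distinct.
\end{proof}

\subsection{Key diagrams}
\label{sec:keys}

Let $V(\lambda)$ be the irreducible $G$-module of highest weight $\lambda$. For a rearrangement $\ba$ of $\lambda$, the \emph{Demazure module} $V_{\ba}\subseteq V(\lambda)$ is the $B$-submodule generated by a vector of weight $\ba$. Its character is $\kappa_{\ba}$.

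The crystal of $V(\lambda)$ is the set of generic Kohnert diagrams in rows $1,\ldots,N$ whose column lengths are those of $\lambda$, and the Demazure crystal of $\ba$ is the subset $\KD(\ba)$; see \cite{AG21,Ass22}. Let $\pi_r(T)$ be the largest number of disjoint pairs, each made of a cell in row $r$ and a cell in row $r+1$ weakly to its right. The numbers of times the $r$th lowering and raising operators can be applied to $T$ are, respectively,
\[ \varphi_r(T)=\wt(T)_r-\pi_r(T), \qquad \varepsilon_r(T)=\wt(T)_{r+1}-\pi_r(T) . \]
Notice that $\pi_r(T)=0$ if and only if $T$ is not linked at $r$. We need the following properties of the canonical basis.

\begin{theorem}[\cite{Kas91,Kas93,Lus93}]
  The module $V(\lambda)$ has a basis of weight vectors $g(T)$, indexed by its crystal, such that
  \begin{enumerate}
  \item $\Drop_r^{\,k}V(\lambda)$ is spanned by the $g(T)$ with $\varphi_r(T)\geq k$;
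  \item $V_{\ba}$ is spanned by the $g(T)$ with $T\in\KD(\ba)$.
  \end{enumerate}
  Moreover, $\KD(\ba)$ meets each $r$-string of the crystal in the empty set, in its highest element alone, or in the whole string.
  \label{thm:kashiwara}
\end{theorem}

\begin{lemma}
  If $(\bb,J)$ is realized in $\KD(\ba)$, then $(V_{\ba})_{\bb}\not\subseteq Z(V(\lambda))$. If it is not, then $(V_{\ba})_{\bb}=Z(V_{\ba})$.
  \label{lem:keys}
\end{lemma}

\begin{proof}
  Fix $r\in J$. By Theorem~\ref{thm:kashiwara}(1), the space $U_r=\Drop_r^{\,b_r}V(\lambda)_{\bb^{(r)}}$ is spanned by the $g(T)$ for which $T$ has weight $\bb$ and is not linked at $r$. Therefore $Z(V(\lambda))$ is spanned by the $g(T)$ of weight $\bb$ that do not realize the pattern. The first assertion now follows from Theorem~\ref{thm:kashiwara}(2).

  Let $\mathcal{U}_r$ be the set of $T\in\KD(\ba)$ of weight $\bb$ that are not linked at $r$, so that $\mathcal{U}_r$ indexes a basis of $V_{\ba}\cap U_r$. Each $T\in\mathcal{U}_r$ has $\varepsilon_r(T)=b_{r+1}>0$, and so its whole $r$-string lies in $\KD(\ba)$. The lowest element of this string has weight $\bb^{(r)}$. Hence $\#\mathcal{U}_r\leq\dim(V_{\ba})_{\bb^{(r)}}$. By the representation theory of $\mathfrak{sl}_2$, the map $\Drop_r^{\,b_r}$ is injective on $V(\lambda)_{\bb^{(r)}}$. It sends $(V_{\ba})_{\bb^{(r)}}$ into $V_{\ba}\cap U_r$, and by comparing dimensions it sends it onto $V_{\ba}\cap U_r$. Thus $g(T)\in Z(V_{\ba})$ for all $T\in\mathcal{U}_r$. If the pattern is not realized in $\KD(\ba)$, then every $T\in\KD(\ba)$ of weight $\bb$ lies in some $\mathcal{U}_r$, and the second assertion follows.
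\end{proof}

\subsection{Southwest diagrams}
\label{sec:southwest}

We collect the facts we need about the modules of a southwest diagram.

\begin{theorem}
  Let $D$ be southwest.
  \begin{enumerate}
  \item The character of $M_D$ is $\Koh_D$.
  \item There are $B$-submodules $0=M_0\subset M_1\subset\cdots\subset M_d=M_D$ such that each $M_j/M_{j-1}$ is isomorphic to a Demazure module $V_{\ba_j}\subseteq V(\lambda_j)$.
  \item The character of $\mathbb{S}_D$ is the sum of the characters of the $V(\lambda_j)$.
  \item Every $B$-module map from a Demazure module $V_{\ba}\subseteq V(\lambda)$ to a finite dimensional $G$-module extends to a $G$-module map on $V(\lambda)$.
  \end{enumerate}
  \label{thm:modules}
\end{theorem}

Part (1) is due to Armon, Assaf, Bowling and Ehrhard \cite{AABE23}. Magyar \cite{Mag98} identifies the dual of $M_D$ with the sections of a semiample line bundle on a Bott--Samelson variety. Such a module has an excellent filtration by the work of Polo \cite{Pol89} and Mathieu \cite{Mat89}, and this is the dual of (2). Magyar also shows that the character of $\mathbb{S}_D$ is obtained from that of $M_D$ by the Demazure operator of the longest permutation, which gives (3). Part (4) is Frobenius reciprocity, since inducing $V_{\ba}^*$ from $B$ to $G$ yields $V(\lambda)^*$. See \cite{vdK93} for excellent filtrations and for this last fact.

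\begin{proof}[Proof of Theorem~\ref{thm:kohnert}]
  By Theorem~\ref{thm:modules}(1) and (2), we have $\Koh_D=\sum_j\kappa_{\ba_j}$. So by Corollary~\ref{cor:reduce}, the pattern is realized in $\KD(D)$ if and only if it is realized in some $\KD(\ba_j)$. By Theorem~\ref{thm:hall} and Lemma~\ref{lem:straighten}, it suffices to show that this happens if and only if $(M_D)_{\bb}\not\subseteq Z(\V)$.

  Suppose the pattern is realized in no $\KD(\ba_j)$. By Lemma~\ref{lem:keys}, we have $(M_j)_{\bb}=Z(M_j)+(M_{j-1})_{\bb}$ for every $j$. By induction on $j$, this gives $(M_D)_{\bb}=Z(M_D)\subseteq Z(\V)$.

  For the converse, let $\mathbb{S}_j$ be the span of $GM_j$. By Theorem~\ref{thm:modules}(4), the natural map $V_{\ba_j}\cong M_j/M_{j-1}\to\mathbb{S}_j/\mathbb{S}_{j-1}$ extends to a $G$-module map $V(\lambda_j)\to\mathbb{S}_j/\mathbb{S}_{j-1}$. The extension is surjective because $M_j$ generates $\mathbb{S}_j$. By Theorem~\ref{thm:modules}(3) and a count of dimensions, all of these extensions are isomorphisms. Thus for each $j$ there is a $G$-module map $\mathbb{S}_j\to V(\lambda_j)$ that carries $M_j$ onto $V_{\ba_j}$. By complete reducibility, it extends to a $G$-module map $\V\to V(\lambda_j)$. If $(M_D)_{\bb}\subseteq Z(\V)$, then applying this map gives $(V_{\ba_j})_{\bb}\subseteq Z(V(\lambda_j))$. By Lemma~\ref{lem:keys}, the pattern is then realized in no $\KD(\ba_j)$.
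\end{proof}

%
\section{Diagram applications}
%
\label{sec:applications}

All of the applications below rest on Theorem~\ref{thm:main}. In Section~\ref{sec:overlaps}, we compare supports and prove McNamara's conjecture. In Section~\ref{sec:words}, we specialize to Rothe diagrams. In Section~\ref{sec:ribbons}, we fix the ribbon and let the shape vary.

\subsection{Row overlaps}
\label{sec:overlaps}

By Theorem~\ref{thm:main}, the capacities determine the support, and they are recovered from it by
\[ \cpc_D(k,l)=\max_{S\in\supp(s_D)}\cov_S(k,l) . \]
This gives the following comparison.

\begin{corollary}
  For southwest diagrams $D$ and $D'$ of the same size, we have $\supp(s_D)\supseteq\supp(s_{D'})$ if and only if $\cpc_D(k,l)\geq\cpc_{D'}(k,l)$ for all $k,l\geq0$.
  \label{cor:compare}
\end{corollary}

\begin{theorem}
  Conjecture~\ref{conj:mcnamara} is true. In particular, two skew Schur functions have the same fundamental support if and only if their shapes have the same row overlap partitions.
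  \label{thm:mcnamara}
\end{theorem}

\begin{proof}
  Write $t_+=\max(t,0)$. Let $A$ be a skew shape with $n$ cells. If $k$ consecutive rows of $A$ have $t$ columns in common, then they contain $(t-l)_+$ rectangles with $k$ rows and $l+1$ columns. Therefore
  \[ n-\cpc_A(k-1,l)=\sum_i\big(\rows_k(A)_i-l\big)_+ . \]
  For any partition $\lambda$, we have
  \begin{align*}
    \sum_i(\lambda_i-l)_+ &= \max_{j\geq0}\,(\lambda_1+\cdots+\lambda_j-jl), \\
    \lambda_1+\cdots+\lambda_j &= \min_{l\geq0}\Big(jl+\sum_i(\lambda_i-l)_+\Big).
  \end{align*}
  So $\lambda\preceq\mu$ if and only if $\sum_i(\lambda_i-l)_+\leq\sum_i(\mu_i-l)_+$ for all $l\geq0$. Hence $\rows_k(A)\preceq\rows_k(A')$ if and only if $\cpc_A(k-1,l)\geq\cpc_{A'}(k-1,l)$ for all $l$. The result now follows from Corollary~\ref{cor:compare}.
\end{proof}

For $A=\lambda/\mu$ and a positive integer $t$, write $tA=t\lambda/t\mu$. This multiplies every overlap by $t$. Also, capacities add when two skew shapes are placed with no row or column in common. Thus we obtain a saturation property and a cancellation property.

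\begin{corollary}
  Let $A$ and $A'$ be skew shapes of the same size, let $C$ be any skew shape, and let $t\geq1$. The following are equivalent:
  \begin{enumerate}
  \item $\supp(s_A)\supseteq\supp(s_{A'})$;
  \item $\supp(s_{tA})\supseteq\supp(s_{tA'})$;
  \item $\supp(s_As_C)\supseteq\supp(s_{A'}s_C)$.
  \end{enumerate}
\end{corollary}

\subsection{Reduced words}
\label{sec:words}

The Stanley symmetric function of a permutation $w$ is the sum of $F_S$ over the reduced expressions $w=s_{i_1}\cdots s_{i_n}$, where $S=\{t\mid i_t<i_{t+1}\}$ is the \emph{ascent set} \cite{BJS93}. Reading off arms and legs in the Rothe diagram, Theorem~\ref{thm:main} becomes the following.

\begin{corollary}
  A permutation $w$ of length $n$ has a reduced word with ascent set $S\subseteq[n-1]$ if and only if, for all $k,l\geq0$, the number $\cov_S(k,l)$ is at most the number of pairs $i<j$ with $w_i>w_j$ for which
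  \[ \#\{i'<i\mid w_{i'}>w_j\}<k \qquad\text{or}\qquad \#\{j'>i\mid w_{j'}<w_j\}<l . \]
\end{corollary}

\subsection{Ribbon supports}
\label{sec:ribbons}

By Eq.~\eqref{e:gessel}, Theorem~\ref{thm:main} for straight shapes describes the Schur support of every ribbon.

\begin{corollary}
  For $\lambda$ a partition of $n$ and $S\subseteq[n-1]$, the Schur function $s_\lambda$ occurs in $r_S$ if and only if $\cov_S(k,l)\leq\cpc_\lambda(k,l)$ for all $k,l\geq0$.
  \label{cor:ribbon}
\end{corollary}

\begin{example}
  The ribbons with row lengths $(4,2,2)$ and $(2,4,2)$ have the same overlaps, and so the same fundamental support. Their Schur supports differ. For $\lambda=(4,4)$ we have $\cpc_\lambda(1,1)=5$. In the first ribbon, the long row and the column joining the two short rows cover six cells, so $s_{(4,4)}$ does not occur. It does occur in the second, as witnessed by the tableau with rows $1256$ and $3478$.
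\end{example}

Gaetz, Hardt and Sridhar \cite{GHS19} ask when the Schur support of a ribbon is the same for every order of its rows. Suppose the row lengths are $\mu_1\geq\cdots\geq\mu_m\geq2$ with $m\geq3$, and put
\[ \theta_k=\mu_{k+1}+\cdots+\mu_m-(m-k-2) . \]
They prove that the condition
\begin{equation}
  \sum_{i=1}^k(\theta_k-\mu_i)_+>m-k-2\qquad\text{for all } 1\leq k\leq m-2
  \label{e:ghs}
\end{equation}
is necessary, and they conjecture that it is sufficient. (They phrase it as $N_k<\theta_k$, where $N_k$ is the largest integer $t$ with $\sum_{i\leq k}(t-\mu_i)_+\leq m-k-2$.) For $m=3$ it is the triangle inequality $\mu_1<\mu_2+\mu_3$. We prove their conjecture and identify the common support.

\begin{theorem}
  Suppose $\mu$ is a partition of $n$ as above that satisfies Eq.~\eqref{e:ghs}, and suppose the row lengths of the ribbon of $S$ are the parts of $\mu$ in any order. For $\lambda$ a partition of $n$, the Schur function $s_\lambda$ occurs in $r_S$ if and only if $\mu\preceq\lambda$ and $\lambda_1\leq n-m+1$.
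  \label{thm:ghs}
\end{theorem}

\begin{proof}
  Write $\mu_{[k]}=\mu_1+\cdots+\mu_k$, and similarly for $\lambda$. The ribbon has $n-m+1$ columns. The two conditions are therefore necessary, by Corollary~\ref{cor:ribbon} with $l=0$ and with $(k,l)=(0,n-m+1)$, respectively.

  Now assume the two conditions, and fix $k$ and $l$. If $\lambda_{k+1}\leq l$, then $\cpc_\lambda(k,l)=n$ and there is nothing to prove. So let $\lambda_{k+1}>l$. Since $\mu\preceq\lambda$, the partition $\lambda$ has at most $m$ rows, and so $k\leq m-1$. Every column of the ribbon has at most two cells. At most $m-k-1$ columns have two cells outside $k$ given rows. Hence
  \[ \cov_S(k,l)\leq\mu_{[k]}+l+t, \qquad\text{where } t=\min(l,m-k-1) . \]
  If $\lambda_{k+2}\geq t$, then $\cpc_\lambda(k,l)\geq\lambda_{[k]}+l+t$, and we are done.

  Otherwise $\lambda_{k+2}<t$, so that $k\leq m-2$ and $\cpc_\lambda(k,l)=n-\lambda_{k+1}+l$. Suppose, for contradiction, that this is less than $\cov_S(k,l)$. Then $n-\lambda_{k+1}<\mu_{[k]}+m-k-1$, which says $\lambda_{k+1}\geq\theta_k$. For $k=0$, this contradicts $\lambda_1\leq n-m+1$. For $k\geq1$, let $j$ be the number of $i\leq k$ with $\mu_i\geq\theta_k$. Using $\lambda_{[j]}\geq\mu_{[j]}$, then $\lambda_i\geq\theta_k$ for $i\leq k$, and then Eq.~\eqref{e:ghs}, we find
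  \[ \lambda_{[k]}\geq\mu_{[j]}+(k-j)\theta_k=\mu_{[k]}+\sum_{i=1}^k(\theta_k-\mu_i)_+>\mu_{[k]}+m-k-2=n-\theta_k . \]
  Therefore $\lambda_{[k]}+\lambda_{k+1}>n$, a contradiction. So all the inequalities of Corollary~\ref{cor:ribbon} hold.
\end{proof}

We close with a question that our results do not settle. The nonsymmetric analogs of the $F_S$ are the fundamental slide polynomials. Their coefficients in a key or Schubert polynomial count diagrams that are linked and in which, in addition, no row can be raised into an empty row above it. Theorem~\ref{thm:kohnert} handles the first requirement but not the second. It would be interesting to extend the inequalities so as to describe the fundamental slide support of every Schubert polynomial.

%
%

\end{document}
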